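\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,right=2cm,left=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rin}{\rho_{\mathrm{in}}}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} #2\par\smallskip}

\title{Localisation near a constant traffic flow by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ghoul, Masmoudi and Pacherie on the
stability of constant flows in the Aw-Rascle-Zhang model and on the
localisation of their perturbations. It rests on one gradient estimate for a
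damped wave equation with variable coefficients, which follows from a maximum
principle. It needs no Green function and no nonlinear change of space-time
coordinates. Under the same hypotheses, it also gives faster decay for the
first and second derivatives.
\end{abstract}

\section{Introduction and presentation of the results}

\subsection{The Aw-Rascle-Zhang model}

In the model of Aw, Rascle and Zhang \cite{AR,Zh} with relaxation, the density
$\rho$ and the velocity $u$ of the traffic on an infinite road obey
\begin{equation}\label{ARZ}
\left\{\begin{array}{l}
\partial_t\rho+\partial_x(\rho u)=0\\[2pt]
(\partial_t+u\partial_x)(u+h(\rho))=\frac1\tau\,(U(\rho)-u),
\end{array}\right.
\qquad U(\rho)=U_f(1-\rho).
\end{equation}
We fix the relaxation time $\tau>0$, the free speed $U_f>0$ and the pressure
$h\in C^\infty(]0,1[)$, with $h'>0$. We study the solutions close to a constant
flow $(\rho_0,U(\rho_0))$, $\rho_0\in\,]0,1[$, under the subcharacteristic
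condition $h'(\rho_0)>U_f$. Three speeds will appear:
\[
\lambda_*:=U(\rho_0)-\rho_0U_f,\qquad
\lambda_1^0:=\rho_0U_f>0,\qquad
\lambda_2^0:=\rho_0(U_f-h'(\rho_0))<0 .
\]
The bulk of a perturbation travels at speed $\lambda_*$. In the frame moving
with it, $\lambda_1^0$ and $\lambda_2^0$ are the characteristic speeds of the
constant flow.

Throughout, $\nabla=(\partial_x,\partial_t)$, the symbol $\partial$ stands for
either of these two derivatives, and the indices $i,j$ satisfy
$\{i,j\}=\{1,2\}$. Constants denoted by $K$, or implicit in $O(\cdot)$ and
$\simeq$, depend only on $\rho_0,U_f,h'(\rho_0),\tau$. Those denoted by $K_h$
may also depend on the function $h$.

\subsection{Previous results on the constant flow}

Chern \cite{Ch} proved, for $2\times2$ systems with relaxation, that small and
well localised perturbations of a constant state approach a diffusion wave.
Decay estimates based on the Green function of the linearised problem can be
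found in \cite{Ze,BHN} and, for a semilinear model, in \cite{UK}.

The closest work is that of Ghoul, Masmoudi and Pacherie \cite{GMP}. For data
that are small in $W^{2,1}\cap C^2$, they bound the perturbation at each point
by a Gaussian average of the data, up to an exponentially damped term
\cite[Theorem 1.5]{GMP}. Theirs is the only proof of this result that we know.
It reduces \eqref{ARZ} to damped wave equations, computes the linear kernel in
terms of a Bessel function, and estimates the derivatives of this kernel. Four
convolution lemmas then control the Duhamel formula. Since that formula loses a
derivative, the second derivatives are estimated in new coordinates that
straighten the characteristics.

We keep from \cite{GMP} the use of a damped wave equation and of a slightly
enlarged light cone. The difference is that we estimate the equation directly,
with its variable coefficients.

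\subsection{The linear estimate}

Given functions $\lambda_1,\lambda_2,\mu$ of $(x,t)$, we write
\[
D_i:=\partial_t+\lambda_i\partial_x,\qquad
W:=\partial_t^2+(\lambda_1+\lambda_2)\partial^2_{xt}+\lambda_1\lambda_2\partial_x^2,
\qquad
L_\mu:=\tau W+\partial_t+\mu\partial_x,
\]
so that
\begin{equation}\label{DD}
D_iD_jf=Wf+(D_i\lambda_j)\,\partial_xf .
\end{equation}
To estimate a function at a point $(x_0,T)$ with $T>0$, we work in the backward
cone
\[
\Delta:=\{(x,t):\ 0\le t\le T,\quad
(\lambda_2^0-\delta)(T-t)\le x_0-x\le(\lambda_1^0+\delta)(T-t)\},
\]
where $\delta>0$ is small. For a small $a>0$ we set
\[
r:=\sqrt{1+t},\qquad R:=\sqrt{1+T},\qquad
z:=\sqrt{1+\frac{(x-x_0)^2}{R^2}},\qquad
\varphi:=a\Big(z^2+\frac rR\,z+\frac{r^2}{R^2}\,z^2\Big).
\]
Since $az^2\le\varphi\le3az^2$, the norm
\[
\|f\|_t:=\max\{e^{-\varphi(x,t)}|f(x,t)|:\ x\text{ such that }(x,t)\in\Delta\}
\]
has a Gaussian weight of width $\sqrt{1+T}$ centred at $x_0$. At the vertex,
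$|f(x_0,T)|=e^{3a}\|f\|_T$.

\begin{proposition}\label{linear}
There are $a_0,\delta_0\in\,]0,1]$ and $K>0$, depending only on
$\lambda_1^0,\lambda_2^0,\tau$, such that the following holds for
$0<a\le a_0$ and $0<\delta\le\delta_0$. Let
$\lambda_1,\lambda_2,\mu\in C^1(\Delta)$ satisfy
\begin{equation}\label{coeff}
|\lambda_i-\lambda_i^0|\le\delta,\qquad
|\mu|\le\frac{\delta}{\sqrt{1+t}},\qquad
|\nabla\lambda_i|+|\nabla\mu|\le\frac{\delta}{1+t},
\end{equation}
and let $f\in C^2(\Delta)$ satisfy
\begin{equation}\label{ineq}
|L_\mu f|\le\frac{\delta}{1+t}\,|\nabla f| .
\end{equation}
Then, for $0\le t_0\le t\le T$,
\begin{equation}\label{smoothing}
\|f\|_t+\sqrt{1+t-t_0}\;\|\nabla f\|_t\le K\big(\|f\|_{t_0}+\|\nabla f\|_{t_0}\big).
\end{equation}
\end{proposition}

As for the heat equation, a derivative gains a factor $t^{-1/2}$. The drift
$\mu$ is allowed to have size $t^{-1/2}$, which is the size of the drift
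created by the nonlinearity of \eqref{ARZ}.

\subsection{The nonlinear stability}

The norms of $W^{2,1}(\R)$ and $C^2(\R)$ are the sums of the $L^1$ norms,
respectively the $L^\infty$ norms, of the derivatives of order at most two.

\begin{theorem}\label{main}
Let $\rho_0\in\,]0,1[$ with $h'(\rho_0)>U_f$. There are $a,b,K>0$ depending only
on $\rho_0,U_f,h'(\rho_0),\tau$, and $\varepsilon_0>0$ depending also on $h$,
with the following property. Let $\rin,\uin\in W^{2,1}(\R)\cap C^2(\R)$ satisfy
\[
\varepsilon:=\|\rin\|_{W^{2,1}}+\|\uin\|_{W^{2,1}}+\|\rin\|_{C^2}+\|\uin\|_{C^2}
\le\varepsilon_0,
\]
and set
\[
w:=\sum_{l=0}^2\big(|\rin^{(l)}|+|\uin^{(l)}|\big),\qquad
\delta:=\varepsilon^{1/3},\qquad
\gamma(k,n):=\min\Big(\frac12+\frac k2+n,\ \frac32\Big).
\]
Then the solution $(\rho_0+\rho,U(\rho_0)+u)$ of \eqref{ARZ} with initial data
$(\rho_0+\rin,U(\rho_0)+\uin)$ exists for all $t\ge0$ and is of class $C^2$.
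Moreover the functions
\[
q(x,t):=\rho(x+\lambda_*t,t),\qquad v(x,t):=u(x+\lambda_*t,t)
\]
satisfy, for $k+n\le2$, $x\in\R$ and $t\ge0$,
\begin{equation}\label{goal}
\begin{split}
|\partial_t^n\partial_x^kq(x,t)|+|\partial_t^n\partial_x^kv(x,t)|
\le{}&\frac{K}{(1+t)^{\gamma(k,n)}}
\int_{(\lambda_2^0-\delta)t}^{(\lambda_1^0+\delta)t}
e^{-a\frac{y^2}{1+t}}\,w(x-y)\,dy\\
&+Ke^{-bt}\sup_{|y|\le\delta t}
\big(w(x-\lambda_1^0t+y)+w(x-\lambda_2^0t+y)\big).
\end{split}
\end{equation}
\end{theorem}

We compare this statement with \cite[Theorem 1.5]{GMP}.
\begin{itemize}
\item The hypotheses are the same. The exponents in \cite{GMP} are
$\gamma(0,0)=\frac12$, $\gamma(1,0)=1-\nu$, $\gamma(0,1)=\frac32-\nu$, and
$1-\nu$ for second derivatives, where $\nu>0$ is arbitrary and $\varepsilon_0$
depends on $\nu$. Here they are $\frac12$, $1$, $\frac32$ and $\frac32$, so
Theorem \ref{main} contains that result for every $\nu$.

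\item The statement in \cite{GMP} is printed with $x-\lambda_*t$. This is a
misprint for $x+\lambda_*t$, the sign used there in Section 1.3 and at the head
of Step 1 of the proof. Indeed, by \eqref{goal} the conserved mass of a
compactly supported perturbation travels at speed $\lambda_*$, not
$-\lambda_*$.

\item We have made explicit that the constants depend on $\tau$ and that
$\varepsilon_0$ depends on $h$. Both dependences are implicit in \cite{GMP},
where $\tau$ enters the kernel and $h''$ enters the nonlinear terms.
\end{itemize}

\subsection{Plan of the proofs}

Proposition \ref{linear} is proved in Section \ref{sec2}. We build from $f$ a
pair of quadratic expressions that form a subsolution of a first order system,
and compare it with a supersolution built from $e^{2\varphi}$. The central
computation is the identity \eqref{key}.

Theorem \ref{main} is proved in Section \ref{sec3}. A primitive $N$ of $q$
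solves a single damped wave equation, and its weighted supremum at time $0$ is
bounded by the integral in \eqref{goal}. Applying Proposition \ref{linear} to
$N$, $\partial_xN$ and $\partial_tN$ gives \eqref{goal} for $k+n\le1$. One
integration along the characteristics gives the case $k+n=2$. The only result
that we use without proof is the local existence of classical solutions.

The tools have well known ancestors. Estimating a gradient by applying the
maximum principle to $f^2+t|\partial_xf|^2$ is Bernstein's method, and growing
Gaussians are the usual barriers for the heat equation. Mixed terms are
standard in energy estimates for damped waves; they are used pointwise, for
hypocoercive diffusions, in \cite{Bau,Mo}. Comparison principles for weakly
coupled hyperbolic systems were developed and applied to relaxation in
\cite{HN,Na,TT}. Passing to a primitive to obtain a quasilinear damped wave
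equation is done in \cite{HL}. Step 4 of Section \ref{sec3} is a damping
estimate, of the kind found in \cite{MZ,Bar}. What we add is the subsolution of
Lemma \ref{sub}, and the observation that, with the weight $\varphi$, it can
replace the Green function.

\section{Proof of the linear estimate (Proposition \ref{linear})}\label{sec2}

We assume \eqref{coeff} and \eqref{ineq}, with $a$ and $\delta$ small. In this
section the constants depend only on $\lambda_1^0,\lambda_2^0,\tau$. In
particular they do not depend on $a,\delta,x_0,t_0$ or $T$.

\subsection{Reformulation of the equation}

For $\delta$ small we have $\lambda_2<\mu<\lambda_1$, with gaps bounded from
below. We normalise the characteristic derivatives by
\[
X_i:=c_iD_i,\qquad
c_1:=\tau\,\frac{\lambda_1-\lambda_2}{\lambda_1-\mu},\qquad
c_2:=\tau\,\frac{\lambda_1-\lambda_2}{\mu-\lambda_2},\qquad c:=c_1+c_2 .
\]
Then $\tau\le c_i\le K$, $|\nabla c_i|\le K\delta/(1+t)$, and
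\[
c_1c_2=\tau c,\qquad X_1+X_2=c\,(\partial_t+\mu\partial_x).
\]
With \eqref{DD}, this gives for every $\phi\in C^2(\Delta)$
\begin{equation}\label{factor}
X_iX_j\phi+X_1\phi+X_2\phi
=c\,L_\mu\phi+O\Big(\frac{\delta}{1+t}|\nabla\phi|\Big).
\end{equation}
The maximum principle will be applied to the operator that acts on pairs
$P=(P_1,P_2)$ by
\[
\mathcal A_iP:=X_iP_i+P_i-P_j .
\]
Errors will be measured by
\[
m(t):=\frac1{R^2}+\frac1{r^3},\qquad\text{which satisfies}\qquad
\int_0^Tm(t)\,dt\le3 .
\]

\subsection{A subsolution and a supersolution}

Fix a constant $\kappa\in\,]0,1]$ such that $\kappa c_i\le\frac14$ for $i=1,2$.
For $t\ge t_0$, set
\[
s:=1+\kappa(t-t_0),\qquad g_i:=X_jf,\qquad P_i:=f^2+fg_i+s\,g_i^2 .
\]
We have $1\le s\le1+t$ and $P_i\simeq f^2+sg_i^2$, and $g=(g_1,g_2)$ satisfies
$|g|\simeq|\nabla f|$.

\begin{lemma}\label{sub}
If $\delta$ is small enough, then $\mathcal A_iP\le mP_i$ on
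$\Delta\cap\{t\ge t_0\}$.
\end{lemma}

\begin{proof}
By \eqref{factor} and \eqref{ineq},
\[
X_if=g_j,\qquad X_ig_i=-(g_1+g_2)+e_i,\qquad |e_i|\le\frac{K\delta}{1+t}|g| .
\]
Therefore
\begin{align*}
X_iP_i&=2fg_j+g_1g_2+(f+2sg_i)(e_i-g_1-g_2)+\kappa c_ig_i^2,\\
P_i-P_j&=f(g_i-g_j)+s(g_i^2-g_j^2).
\end{align*}
In the sum, the terms $fg_1$ and $fg_2$ cancel and we obtain
\begin{equation}\label{key}
\mathcal A_iP=g_1g_2-s(g_1+g_2)^2+\kappa c_ig_i^2+(f+2sg_i)e_i .
\end{equation}
The first two terms add up to at most
$g_1g_2-\frac12(g_1+g_2)^2=-\frac12|g|^2$, and the third is at most
$\frac14|g|^2$. Since $s\le1+t$, the last is at most
$K\delta\big(|g|^2+(1+t)^{-2}f^2\big)$. We conclude with $(1+t)^{-2}\le m$ and
$f^2\le2P_i$.
\end{proof}

\begin{lemma}\label{super}
Let $\psi:=e^{2\varphi}$ and $\Psi_i:=2\psi+X_j\psi$. If $a$ and $\delta$ are
small enough, then on $\Delta$
\[
\psi\le\Psi_i\le3\psi,\qquad \mathcal A_i\Psi\ge-m\Psi_i .
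\]
\end{lemma}

\begin{proof}
We have
\[
\partial_t\varphi=\frac{az}{2rR}+\frac{az^2}{R^2},\qquad
\partial_x\varphi=a\Big(2z+\frac rR+\frac{2r^2}{R^2}z\Big)\partial_xz .
\]
On $\Delta$, $|x-x_0|\le KT$, so $1\le z\le KR$. Also $|\partial_xz|\le1/R$ and
$\partial_x^2z=R^{-2}z^{-3}$. Hence
\[
|\nabla\varphi|\le\frac{Kaz}{R}\le Ka,\qquad
|\partial_x^2\varphi|+|\partial_{xt}^2\varphi|\le\frac{Ka}{R^2},\qquad
|\partial_t^2\varphi|=\frac{az}{4r^3R}\le\frac{Ka}{r^3}.
\]
In particular $|X_j\psi|\le\psi$ for $a$ small, which is the first claim. Next,
$\mathcal A_i\Psi=X_iX_j\psi+X_1\psi+X_2\psi$. By \eqref{factor} and
$|\mu|\le\delta/r$,
\begin{align*}
\frac{\mathcal A_i\Psi}{2c\,\psi}
&\ge\partial_t\varphi-\frac{K\delta}{r}|\nabla\varphi|
-K|\nabla\varphi|^2-K|\nabla^2\varphi|\\
&\ge(1-K\delta)\frac{az}{2rR}+(1-Ka)\frac{az^2}{R^2}-Kam .
\end{align*}
For $a$ and $\delta$ small, this gives $\mathcal A_i\Psi\ge-m\psi\ge-m\Psi_i$.
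\end{proof}

\subsection{The maximum principle}

\begin{proof}[Proof of Proposition \ref{linear}]
On the compact set $\Delta\cap\{t\ge t_0\}$, consider the nonnegative $C^1$
functions
\[
\Theta_i:=\frac{P_i}{\Psi_i}\exp\Big(-\frac3\tau\int_0^tm\Big).
\]
Lemmas \ref{sub} and \ref{super}, together with $c_i\ge\tau$, give
\begin{equation}\label{theta}
X_i\Theta_i\le\frac{\Psi_j}{\Psi_i}(\Theta_j-\Theta_i)-m\Theta_i .
\end{equation}
Suppose that the maximum of $\max(\Theta_1,\Theta_2)$ is positive and is reached
by $\Theta_i$ at a point $(x,t)$ with $t>t_0$. Since
$\lambda_2^0-\delta\le\lambda_i\le\lambda_1^0+\delta$, the point
$(x-\sigma\lambda_i(x,t),t-\sigma)$ belongs to $\Delta$ for small $\sigma>0$.
Thus $X_i\Theta_i(x,t)\ge0$, which contradicts \eqref{theta}. The maximum is
therefore reached at time $t_0$. Finally,
\[
\max(\Theta_1,\Theta_2)\simeq e^{-2\varphi}\big(f^2+(1+t-t_0)|\nabla f|^2\big),
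\]
and \eqref{smoothing} follows.
\end{proof}

\section{Proof of the nonlinear stability (Theorem \ref{main})}\label{sec3}

\subsection{The equations of the nonlinear problem}

From now on, $Z:=(q,v)$ and
\[
\lambda_1:=\rho_0U_f+v,\qquad
\lambda_2:=\lambda_1-(\rho_0+q)h'(\rho_0+q).
\]
These are smooth functions of $Z$, equal to $\lambda_1^0$ and $\lambda_2^0$ at
$Z=0$. In the moving frame, the first equation of \eqref{ARZ} is the first
equation below. It implies $D_1(v+h(\rho_0+q))=D_2v$, so \eqref{ARZ} is
equivalent to
\begin{equation}\label{system}
D_1q+(\rho_0+q)\partial_xv=0,\qquad \tau D_2v=-(U_fq+v).
\end{equation}

\begin{lemma}\label{potential}
Let $Z$ be a $C^2$ solution of \eqref{system} on $\R\times[0,T]$ and let
$x_0\in\R$. There is a $C^3$ function $N$ with
\begin{equation}\label{defN}
\partial_xN=q,\qquad\partial_tN=-\lambda_1q-\rho_0v,\qquad N(x_0,0)=0 .
\end{equation}
It satisfies
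\begin{equation}\label{eqN}
\tau WN+\partial_tN-U_fq\,\partial_xN=0,
\end{equation}
and each of its two derivatives $f=\partial N$ satisfies
\begin{equation}\label{eqdN}
\tau Wf+\partial_tf-2U_fq\,\partial_xf
=-\tau\,\partial(\lambda_1+\lambda_2)\,\partial_tq
-\tau\,\partial(\lambda_1\lambda_2)\,\partial_xq .
\end{equation}
Where $|Z|$ is small enough, we also have
\begin{equation}\label{equiv}
|\nabla N|\simeq|Z|,\qquad|\nabla\partial N|\simeq|\partial Z|,\qquad
|\nabla^3N|+|\nabla Z|^2\simeq|\nabla^2Z|+|\nabla Z|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first equation of \eqref{system} reads
$\partial_tq+\partial_x(\lambda_1q+\rho_0v)=0$, so $N$ exists. We apply $D_2$ to
$D_1N=-\rho_0v$. By \eqref{DD} and $D_2\lambda_1=D_2v$,
\[
\tau WN=-\tau(\rho_0+q)D_2v=(\rho_0+q)(U_fq+v)=-\partial_tN+U_fq^2 .
\]
This is \eqref{eqN}, and \eqref{eqdN} is its derivative. Finally, $\nabla N$ is
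the image of $Z$ by the map $(q,v)\mapsto(q,-\lambda_1^0q-(\rho_0+q)v)$. This
map fixes the origin and is a diffeomorphism near it, so \eqref{equiv} follows
from the chain rule.
\end{proof}

Since $Z$ is only $C^2$, we will need the following remark. If $\lambda,g,F$ are
$C^1$ and $(\partial_t+\lambda\partial_x)g=F$, then
\begin{equation}\label{rule}
(\partial_t+\lambda\partial_x)\,\partial g=\partial F-\partial\lambda\,\partial_xg,
\end{equation}
where the left-hand side is a derivative along the curves $\dot x=\lambda$. To
see this, denote by a superscript $\sigma$ the translation by $\sigma$ in the
direction of $\partial$. Then
$(\partial_t+\lambda\partial_x)(g^\sigma-g)
=F^\sigma-F-(\lambda^\sigma-\lambda)\partial_xg^\sigma$.
Integrate along one of the curves, divide by $\sigma$, and let $\sigma\to0$.

\begin{lemma}\label{local}
There are $\varepsilon_*,t_*\in\,]0,1]$ such that, for data at time $T$ of norm
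at most $\varepsilon_*$ in $C^2(\R)$, the system \eqref{system} has a unique
$C^2$ solution on $\R\times[T,T+t_*]$. On this time interval, each of the
quantities $\sup_x|Z|$ and $\sup_x(|\nabla Z|+|\nabla^2Z|)$ is at most $K_h$
times its value at time $T$.
\end{lemma}

\begin{proof}
We use the classical local theory in one space dimension \cite{Fr},
\cite[Chapter 1]{LY}. For a strictly hyperbolic quasilinear system whose
coefficients and source are smooth functions of the unknown near $0$, it says
that data in a small ball of $C^2(\R)$ have a unique $C^2$ solution on a strip
of fixed width. This solution stays in a fixed compact neighbourhood of $0$, and
its first and second derivatives are uniformly bounded.

It remains to prove the last assertion. The Riemann invariants
$\zeta_1:=v+h(\rho_0+q)-h(\rho_0)$ and $\zeta_2:=v$ are smooth coordinates that
vanish at $Z=0$, and $\tau D_i\zeta_i=-(U_fq+v)$. We differentiate this equation
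twice, using \eqref{rule} and the uniform bounds, and get
\[
|D_i\zeta_i|\le K_h|\zeta|,\qquad
|D_i\nabla\zeta_i|+|D_i\nabla^2\zeta_i|\le K_h(|\nabla\zeta|+|\nabla^2\zeta|).
\]
We conclude by integrating along the characteristics and applying Gronwall's
lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Step 1 sets up a bootstrap, which is closed in Step 5. In between, we prove
\eqref{goal} at one point $(x_0,T)$.

\step{1}{Choice of the constants and bootstrap hypothesis.}

Define
\[
\alpha_i:=\frac{|\lambda_i^0|}{\tau(\lambda_1^0-\lambda_2^0)},\qquad
b:=\frac13\min(\alpha_1,\alpha_2),
\]
so that $\alpha_1+\alpha_2=1/\tau$ and
$\alpha_1\lambda_2^0+\alpha_2\lambda_1^0=0$. On $\Delta$ we have
$|x-x_0|\le K(T-t)$, hence $z^2\le1+K(T-t)$. We can thus fix $a\in\,]0,a_0]$,
independently of $x_0$, $T$ and $\delta\le1$, such that
\begin{equation}\label{growth}
\varphi\le3+b(T-t)\qquad\text{on }\Delta .
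\end{equation}
We may assume $\varepsilon>0$. We take $\varepsilon_0$ so small that
$\delta=\varepsilon^{1/3}\le\min(\delta_0,b)$ and that $K_h\delta\le1$ for the
finitely many constants $K_h$ below.

At time $0$, the system \eqref{system} expresses time derivatives through space
derivatives. It gives
\begin{equation}\label{data}
|\nabla Z|\le K(|Z|+|\partial_xZ|),\qquad
|Z|+|\nabla Z|+|\nabla^2Z|\le Kw+K_hw^2\le Kw\qquad(t=0).
\end{equation}
In particular \eqref{goal} holds at $t=0$. In Steps 2 to 4 we suppose that the
solution exists up to a time $T>0$ and that
\begin{equation}\label{boot}
B(t):=\sqrt{1+t}\,\sup_x|Z|+(1+t)\sup_x\big(|\nabla Z|+|\nabla^2Z|\big)\le\delta^2
\qquad\text{for }0\le t\le T .
\end{equation}
We fix $x_0\in\R$, take $N$ from Lemma \ref{potential}, and set
\[
M:=\int_{(\lambda_2^0-\delta)T}^{(\lambda_1^0+\delta)T}
e^{-a\frac{y^2}{1+T}}\,w(x_0-y)\,dy+e^{-bT}w(x_0-\lambda_1^0T).
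\]
Any bound by $KM(1+T)^{-\gamma(k,n)}$ is admissible in \eqref{goal} at the point
$(x_0,T)$.

\step{2}{Estimates at time $0$.}

We claim that
\begin{equation}\label{init}
\|N\|_0+\|\nabla N\|_0+\|\nabla^2N\|_0\le KM .
\end{equation}
By \eqref{equiv} and \eqref{data}, it is enough to prove $\|g\|_0\le KM$ when
$g$ is one of $N(\cdot,0)$, $\rin$, $\uin$, $\rin'$, $\uin'$. In each case
$|g'|\le w$. The Gaussian in $M$ decreases with $|y|$, so for $(x,0)\in\Delta$
\[
|g(x)-g(x_0)|\le\Big|\int_{x_0}^xw\Big|
\le e^{a\frac{(x-x_0)^2}{1+T}}M\le e^{\varphi(x,0)}M .
\]
It remains to bound $g(x_0)$, which is $0$ in the first case. In the other cases
$|g(x_0)|\le w(y)+\int_y^{x_0}w$ for all $y\le x_0$. If $T\le1$, take
$y=x_0-\lambda_1^0T$. If $T>1$, average over $y\in[x_0-\lambda_1^0,x_0]$. Either
way $|g(x_0)|\le KM$, which proves \eqref{init}.

\step{3}{Estimates on $Z$ and its first derivatives.}

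By \eqref{boot}, the conditions \eqref{coeff} hold for $\mu=-U_fq$ and for
$\mu=-2U_fq$. With the first choice, $L_\mu N=0$ by \eqref{eqN}. With the second
choice and $f=\partial N$, \eqref{eqdN} and \eqref{equiv} give
\begin{equation}\label{Lf}
|L_\mu f|\le K_h|\nabla Z|\,|\partial Z|\le\frac{\delta}{1+t}|\nabla f| .
\end{equation}
Proposition \ref{linear} therefore applies to $N$, $\partial_xN$ and
$\partial_tN$. Taking $t_0=0$ and using \eqref{init}, we get for $0\le t\le T$
\begin{equation}\label{d1}
\|\nabla N\|_t+\|\nabla^2N\|_t\le KM(1+t)^{-1/2}.
\end{equation}
We apply the proposition again to $\partial_xN$ and $\partial_tN$, now with
$t_0=t/2$, and bound the right-hand side of \eqref{smoothing} by \eqref{d1}:
\begin{equation}\label{d2}
\|\nabla^2N\|_t\le KM(1+t)^{-1}.
\end{equation}
Since $\partial_tN=U_fq\,\partial_xN-\tau WN$ and $|q|\le(1+t)^{-1/2}$, these two
estimates imply $\|\partial_tN\|_t\le KM(1+t)^{-1}$. A last application to
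$\partial_tN$, with $t_0=t/2$, then gives
\begin{equation}\label{d3}
\|\nabla\partial_tN\|_t\le KM(1+t)^{-3/2}.
\end{equation}
By \eqref{equiv}, the estimates \eqref{d1}, \eqref{d2} and \eqref{d3} at $t=T$
prove \eqref{goal} at $(x_0,T)$ for $Z$, $\partial_xZ$ and $\partial_tZ$
respectively.

\step{4}{Estimates on the second derivatives of $Z$.}

We compute up to errors of the size of
\[
E:=|\nabla\partial_tN|+\frac{|Z|+|\nabla Z|}{1+t} .
\]
By Step 3 and \eqref{growth},
\begin{equation}\label{E}
E\le KM\,e^{b(T-t)}(1+t)^{-3/2}\qquad\text{on }\Delta .
\end{equation}
Consider the $C^1$ functions $G_i:=(D_j+\alpha_j)\partial_tN$ and their
derivatives
\[
Y_i:=\partial_xG_i=\partial_x\partial_t^2N+\lambda_j\,\partial_x^2\partial_tN+O(E).
\]
As $\lambda_1-\lambda_2\simeq1$, the two mixed third derivatives of $N$ are
$O(|Y_1|+|Y_2|+E)$. So are $\partial_t^3N$ and $\partial_x^3N$, because
$|\lambda_1\lambda_2|\simeq1$ and $W\partial N=O(E)$ by \eqref{Lf} and
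\eqref{boot}. With \eqref{equiv} and $|\nabla Z|^2\le E$, we obtain
\begin{equation}\label{reduce}
|\nabla^2Z|\le K(|Y_1|+|Y_2|+E).
\end{equation}

We now estimate $Y_i$. From \eqref{DD}, \eqref{eqdN} and
$\alpha_1+\alpha_2=1/\tau$,
\[
(D_i+\alpha_i)G_i=\alpha_1\alpha_2\,\partial_tN+Q_i,
\]
where
\[
Q_i:=\Big(\alpha_1\lambda_2+\alpha_2\lambda_1+\frac{2U_f}{\tau}q
+D_i\lambda_j-\partial_t(\lambda_1+\lambda_2)\Big)\partial_tq
-\partial_t(\lambda_1\lambda_2)\,\partial_xq .
\]
This is a smooth function of $(Z,\nabla Z)$. It vanishes at the origin together
with its differential, since $\alpha_1\lambda_2^0+\alpha_2\lambda_1^0=0$. Hence,
by \eqref{boot},
\[
|\partial_xQ_i|\le K_h(|Z|+|\nabla Z|)(|\nabla Z|+|\nabla^2Z|)\le E .
\]
Differentiating the equation of $G_i$ with \eqref{rule}, we find
\[
D_iY_i+(\alpha_i+\partial_x\lambda_i)Y_i=O(E),\qquad\text{with}\quad
\alpha_i+\partial_x\lambda_i\ge2b .
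\]
The characteristic $\dot x=\lambda_i$ that ends at $(x_0,T)$ lies in $\Delta$.
It starts from a point $(x_i,0)$ with $|x_i-(x_0-\lambda_i^0T)|\le\delta T$, and
$|Y_i(x_i,0)|\le Kw(x_i)$ by \eqref{equiv} and \eqref{data}. We integrate along
it and use \eqref{E}:
\[
|Y_i(x_0,T)|\le Ke^{-2bT}w(x_i)+KM\int_0^T\frac{e^{-b(T-t)}}{(1+t)^{3/2}}\,dt
\le Ke^{-bT}w(x_i)+\frac{KM}{(1+T)^{3/2}} .
\]
Together with \eqref{reduce} and \eqref{E}, this proves \eqref{goal} at
$(x_0,T)$ for $k+n=2$.

\step{5}{Conclusion.}

The point $x_0$ was arbitrary, and $T$ can be replaced by any earlier time. We
have thus shown that \eqref{boot} implies \eqref{goal} on $\R\times[0,T]$, with
$K$ independent of $T$. Since $\|w\|_{L^1}+\|w\|_{L^\infty}\le\varepsilon$, it
follows that $B\le K\varepsilon$ on $[0,T]$. For $\varepsilon_0$ small, Lemma
\ref{local} then extends the solution to $[0,T+t_*]$, and on this interval
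\[
B\le K_h\varepsilon=K_h\delta^3\le\delta^2 .
\]
So \eqref{boot} holds with $T+t_*$ in place of $T$. By \eqref{data} we have
$B(0)\le K\varepsilon$, so the same use of Lemma \ref{local} gives \eqref{boot}
with $T=t_*$. By induction, the solution is global and \eqref{goal} holds for
all $t\ge0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A. Aw and M. Rascle, Resurrection of ``second order'' models of
traffic flow, \emph{SIAM J. Appl. Math.} 60 (2000), 916--938.

\bibitem{Bar} J. B\"arlin, Nonlocalized damping estimates for hyperbolic systems
of balance laws in one space dimension, arXiv:2604.27877 (2026).

\bibitem{Bau} F. Baudoin, Bakry-\'Emery meet Villani, arXiv:1308.4938 (2013).

\bibitem{BHN} S. Bianchini, B. Hanouzet and R. Natalini, Asymptotic behavior of
smooth solutions for partially dissipative hyperbolic systems with a convex
entropy, \emph{Comm. Pure Appl. Math.} 60 (2007), 1559--1622.

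\bibitem{Ch} I-L. Chern, Long-time effect of relaxation for hyperbolic
conservation laws, \emph{Comm. Math. Phys.} 172 (1995), 39--55.

\bibitem{Fr} K. O. Friedrichs, Nonlinear hyperbolic differential equations for
functions of two independent variables, \emph{Amer. J. Math.} 70 (1948),
555--589.

\bibitem{GMP} T.-E. Ghoul, N. Masmoudi and E. Pacherie, Localisation of
perturbations of a constant state in a traffic flow model, arXiv:2204.11557
(2022).

\bibitem{HN} B. Hanouzet and R. Natalini, Weakly coupled systems of quasilinear
hyperbolic equations, \emph{Differential Integral Equations} 9 (1996),
1279--1292.

\bibitem{HL} L. Hsiao and T.-P. Liu, Convergence to nonlinear diffusion waves
for solutions of a system of hyperbolic conservation laws with damping,
\emph{Comm. Math. Phys.} 143 (1992), 599--605.

\bibitem{LY} T.-T. Li and W.-C. Yu, \emph{Boundary value problems for
quasilinear hyperbolic systems}, Duke University Mathematics Series V, 1985.

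\bibitem{MZ} C. Mascia and K. Zumbrun, Stability of large-amplitude shock
profiles of general relaxation systems, \emph{SIAM J. Math. Anal.} 37 (2005),
889--913.

\bibitem{Mo} P. Monmarch\'e, Generalized $\Gamma$ calculus and application to
interacting particles on a graph, arXiv:1510.05936 (2015).

\bibitem{Na} R. Natalini, Convergence to equilibrium for the relaxation
approximations of conservation laws, \emph{Comm. Pure Appl. Math.} 49 (1996),
795--823.

\bibitem{TT} E. Tadmor and T. Tang, Pointwise error estimates for relaxation
approximations to conservation laws, \emph{SIAM J. Math. Anal.} 32 (2000),
870--886.

\bibitem{UK} Y. Ueda and S. Kawashima, Large time behavior of solutions to a
semilinear hyperbolic system with relaxation, \emph{J. Hyperbolic Differ. Equ.}
4 (2007), 147--179.

\bibitem{Ze} Y. Zeng, Gas dynamics in thermal nonequilibrium and general
hyperbolic systems with relaxation, \emph{Arch. Ration. Mech. Anal.} 150 (1999),
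225--279.

\bibitem{Zh} H. M. Zhang, A non-equilibrium traffic model devoid of gas-like
behavior, \emph{Transportation Research Part B} 36 (2002), 275--290.

\end{thebibliography}

\end{document}
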